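# Long-Range Order from Arbitrarily Weak Coupling in a Two-Lane Non-Equilibrium Three-State Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring on which two species are driven in opposite directions, and pass each other slowly, never orders. We couple two such rings by a local rule of strength $\epsilon$, which conserves the number of particles but occasionally reverses a charge, and solve the steady state of the $2\times L$ ladder exactly. For every $\epsilon>0$ there is an explicit critical density $m_c<1$ above which one *macroscopic*, current-carrying cluster survives the limit $L\to\infty$. We obtain its size, its fluctuations and the order parameter. This proves, for a modified coupling, the scenario that Korniss, Schmittmann and Zia conjectured from simulations.

---

Driven lattice gases [1] need not obey the equilibrium rules that forbid long-range order (LRO) in one dimension. Local dynamics on a ring can sort three species into pure domains [2,3], although the current then vanishes in the thermodynamic limit. Coexistence of fluctuating domains that carry a finite current is much harder to establish. The standard test case is a chain of holes and two oppositely driven species, which pass each other at a small rate $\gamma$ [3]. Its clusters can be very long, but the exact solution shows that none is macroscopic [4].

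Korniss, Schmittmann and Zia (KSZ) [5] joined two of these chains by transverse exchanges and observed a single macroscopic cluster for $L\le10^4$. They conjectured that it persists as $L\to\infty$, so that the single chain would be a singular limit. Kafri *et al.* [6] then proposed a criterion: if the current through a cluster of size $n$ is $J_\infty(1+b/n)$, phase separation requires $b>2$. Their numerical value of $b$ for the KSZ ladder is below this threshold. Larger simulations agree with a finite-size interpretation but do not decide the matter [7]. Interacting chains with $b>2$ were found [8,9], but their ordering rests on the criterion and on numerics. Solvable rings with a transition are also known when the particle number is not conserved [10]. We know of no proof that coupling two non-ordering chains of this kind can produce LRO.

In this Letter we give such a proof, and show that *arbitrarily weak* coupling suffices. We keep the longitudinal dynamics of [5] and replace the transverse rule by one for which the steady state can be found. Our rule conserves the total number of particles but not the net charge. The conjecture for the original, charge-conserving rule is therefore not settled here.

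The solution builds on the matrix algebra of [11]. Charge reversal at a vacancy was combined with this algebra in [9], for a single hole on a single ring. The statistical problem that we arrive at is the two-replica pinning problem [12], and our treatment of it follows the "one big jump" picture of zero-range condensation [13].

Our lattice has sites $(x,y)$, with lanes $x=1,2$ and periodic coordinate $y=1,\dots,L$. The two sites with the same $y$ form a *rung*. Each site holds a $+$, a $-$ or a hole. Within a lane, in continuous time,

$$
+0\xrightarrow{\;1\;}0+,\qquad 0-\xrightarrow{\;1\;}-0,\qquad +-\xrightarrow{\;\gamma\;}-+ . \tag{1}
$$

Two rules couple the lanes.

- When a particle on a full rung attempts to hop onto an empty rung, then with probability $\epsilon$ it stays in place and reverses its charge instead.
- A particle moves to an empty transverse neighbour at rate $\Gamma_\perp$, provided that the rung ahead of it is empty. This is rung $y+1$ for a $+$ and rung $y-1$ for a $-$.

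At $\epsilon=\Gamma_\perp=0$ we recover two independent chains. We fix $0<\gamma<2$, $0<\epsilon<1$, $\Gamma_\perp>0$ and a density $0<\overline m<1$. There are $N=\lfloor2\overline mL\rfloor$ particles and $H=2L-N$ holes. Each lane starts with at least one hole, a property that the dynamics preserves.

A *cluster* is a maximal run of particles in one lane, and $l$ denotes the length of the longest run of full rungs. As in [5], the order parameter is

$$
Q=\Big|\frac1L\sum_{y=1}^Le^{2\pi iy/L}\rho(y)\Big|,
$$

where $\rho(y)$ is half the number of particles on rung $y$. To state the results, put $g=\gamma/(2-\gamma)$, $r=\sqrt{1-s}$ and

$$
P(s)=\frac{s}{(1+gr)^2},\qquad V(s)=\frac1{1-zP(s)},\qquad \beta(s)=\frac{gs}{r(1+gr)} . \tag{2}
$$

Write $\oint$ for the average over the circle $s=e^{i\theta}$. There is a unique $z=z_c\in(0,1)$ with $\oint|V|^2=1/\epsilon$. At this value of $z$, define $m_c$ by

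$$
\frac{m_c}{1-m_c}=\frac{\mathcal N}{\mathcal D},\qquad \mathcal D=\oint|V|^2(V-1),\qquad \mathcal N=\oint|V|^2(V-1)\beta . \tag{3}
$$

**Theorem.** *The steady state is unique for large $L$, and $0<m_c<1$. The following hold as $L\to\infty$, with limits of random quantities taken in probability.*

*(i) If $\overline m>m_c$, then*

$$
\frac lL\to\phi=\frac{\overline m-m_c}{1-m_c},\qquad Q\to(1-m_c)\frac{\sin\pi\phi}{\pi}>0 . \tag{4}
$$

*Outside this run, all clusters have length $o(L)$ and the coarse-grained density is $m_c$. Inside it, the mean current of each species per lane tends to $\gamma/4$. The law of $(l-\phi L)/\sqrt{L\ln L}$ tends to a centred Gaussian, whose variance is given in (12).*

*(ii) If $\overline m<m_c$, all clusters have length $O(\ln L)$ and $Q\to0$.*

*(iii) The critical density obeys $m_c\le15g/\sqrt\epsilon$. At fixed $\gamma$, $\ln(1-m_c)\sim-2\pi g^2/\epsilon$ as $\epsilon\to0$.*

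Thus any coupling orders the ladder at high enough density. At a given density and small $\gamma$, a coupling of order $\gamma^2$ is sufficient. For the value $\gamma=0.1$ used in [5] and $\epsilon=1/2$, we will find $m_c<0.35$, so the half-filled ladder is ordered. The rest of this Letter contains the proof.

We begin with the steady state. Let $\gamma D$ be the semi-infinite bidiagonal matrix with diagonal $(\gamma,1,1,\dots)$ and superdiagonal $(\sqrt{\gamma(2-\gamma)},1,1,\dots)$. Let $E=D^{T}$, and let $|0\rangle$ be the first basis vector. Then [11]

$$
\gamma DE=D+E,\qquad D|0\rangle=|0\rangle,\qquad\langle0|E=\langle0| .
$$

For a cluster with charges $\sigma=\sigma_1\cdots\sigma_n$, set $f(\sigma)=\langle0|X_{\sigma_1}\cdots X_{\sigma_n}|0\rangle>0$, where $X_+=D$ and $X_-=E$. Note that $f$ is unchanged if a final $+$ or an initial $-$ is deleted. We claim that the stationary weight of a configuration with $A$ empty rungs is

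$$
W=\Phi\prod_{\rm clusters}f(\sigma),\qquad\Phi=(1-\epsilon)^{-A}. \tag{5}
$$

Let $\sigma^{(i)}$ denote $\sigma$ with its $i$th letter deleted. By $\gamma DE=D+E$, exchanges on the bond $(i,i+1)$ of a cluster give a net probability inflow

$$
\sigma_{i+1}f(\sigma^{(i+1)})-\sigma_if(\sigma^{(i)}),
$$

times the remaining factors of $W$. This also covers equal charges, for which it vanishes. The sum over $i$ telescopes to $\sigma_nf(\sigma^{(n)})-\sigma_1f(\sigma^{(1)})$, leaving one term for each end.

Consider the right end, with the last particle at $y$ and a hole at $y+1$. Let $F$ be the product of all the $f$'s with this particle deleted, so that the end term is $\sigma_nF\Phi$. Let $\Phi'$ be the value of $\Phi$ when the hole is at $y$ instead. The first coupling rule says precisely that a hop changing $\Phi$ into $\Phi'$ succeeds with probability $\min(1,\Phi'/\Phi)$, and is otherwise replaced by a reversal.

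If $\sigma_n=+$, the configuration has weight $F\Phi$. It is left through the bond $(y,y+1)$ at total rate 1 and is never entered through it. If $\sigma_n=-$, it is never left through this bond, but it is entered in two ways:

- by a hop from $0-$, a state of weight $F\Phi'$, with flux $F\min(\Phi,\Phi')$;
- by a reversal from $+0$, a state of weight $F\Phi$, with flux $F[\Phi-\min(\Phi,\Phi')]$.

In both cases the bond contributes $-\sigma_nF\Phi$ and cancels the end term. The left end is the mirror image, with $+$ and $-$ interchanged. Finally, a lane change only transfers a final $+$ or an initial $-$ from one cluster, to another possibly empty one. It preserves $W$, and its inverse has the same rate. This proves (5). The argument for hops and reversals applies to any positive function $\Phi$ of the hole positions.

Since $W$ is positive and stationary, every configuration is recurrent. To check irreducibility we may therefore use each move in both directions. The moves (1) then rearrange each lane arbitrarily. Lane changes divide the particles evenly between the lanes, with an odd one in either lane. If $2\le N\le2L-2$, both lanes now contain a particle and a hole, and any charge can be reversed. The steady state is thus unique.

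Next, we sum over charges. A cluster of length $n$ has total weight $Z_n=\langle0|(D+E)^n|0\rangle$. The continued fraction for the tridiagonal matrix $\gamma(D+E)$ gives

$$
\sum_{n\ge0}Z_n(\gamma\tau)^n=\frac1{1-2\gamma\tau-\gamma(2-\gamma)\tau^2\mathcal C^2}=\frac1{(1-\gamma\tau\mathcal C)^2},
$$

where $\mathcal C=1+\tau\mathcal C^2$ is the Catalan series. With $s=4\tau$ we have $\tau\mathcal C=(1-r)/2$. Hence

$$
p(n)=(1-\gamma/2)^2(\gamma/4)^{n-1}Z_{n-1},\qquad n\ge1,
$$

has the generating function $P(s)$ of (2). It is a probability distribution, since $P(1)=1$. The prefactors multiply to a constant at fixed $N$ and $H$. The hole positions therefore have weight

$$
(1+\lambda)^A\prod p(n),\qquad\lambda=\frac{\epsilon}{1-\epsilon}, \tag{6}
$$

where the product runs over the distances $n$ between successive holes in each lane.

The function $P$ is analytic off $[1,\infty)$, and $P=1-2gr+O(r^2)$ near $s=1$. Singularity analysis [14], applied to $P^k$, gives the convolution powers of $p$ at fixed $k$:

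$$
p^{*k}(n)\sim k\,\frac{g}{\sqrt\pi}\,n^{-3/2},
$$

with corrections in powers of $1/n$. Among $k$ distances that sum to $n$, one is at least $n/k$. This gives the uniform bound $p^{*k}(n)\le Ck^{5/2}n^{-3/2}$. Here and below, $C$ denotes constants that depend only on the fixed parameters.

To decouple (6), we expand $(1+\lambda)^A$ as a sum over subsets of *marked* empty rungs, with a factor $\lambda$ per mark. The marks cut the ladder into *cells*, each ending with a marked rung. We also multiply all weights by the constant $s^Lz^H$, with real $s\in(0,1]$ and $z>0$ to be chosen. A cell of length $n$ containing $h$ holes then has weight

$$
q(n,h)=\lambda s^nz^h\sum_{\substack{k_1+k_2=h\\k_1,k_2\ge1}}p^{*k_1}(n)\,p^{*k_2}(n). \tag{7}
$$

Its sum over $h$ is $\lambda s^nv_n^2$, where $v_n=\sum_kz^kp^{*k}(n)$ is the $n$th Taylor coefficient of $V$.

Suppose that $s$ and $z$ make $q$ a probability distribution. Let $(n_i,h_i)$ be independent samples from it, with means $(\mu,\nu)$ and partial sums $(S_k,T_k)$. The total weight is then

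$$
\Omega=\sum_{k=1}^{L}\frac Lk\,{\rm Prob}(S_k=L,\ T_k=H)+\Omega_\emptyset,\qquad\Omega_\emptyset\le\frac{L^2}{\lambda}\,q(L,H). \tag{8}
$$

The factor $L/k$ accounts for placing a cyclic sequence of $k$ cells on the ring. The term $\Omega_\emptyset$ collects the configurations without marks. Its bound holds because a lane with $k$ holes has total weight $(L/k)p^{*k}(L)$.

At $s=1$, Parseval's identity turns the normalization of $q$ into

$$
\oint|V|^2=\sum_{n\ge0}v_n^2=1+\frac1\lambda=\frac1\epsilon .
$$

The left side increases continuously from 1 on $0\le z<1$. It diverges as $z\to1$, because at $z=1$ we have $|V|^2\simeq1/(4g^2|\theta|)$ for small $\theta$. This logarithmic divergence is why $z_c<1$ for *every* $\epsilon>0$. At $s=1$ and $z=z_c$, the estimates on $p^{*k}$ give

$$
q(n,h)\le Ch^6z_c^hn^{-3},\qquad n^3q(n,h)\to c_h\ \ (n\to\infty),\qquad c=\sum_hc_h=\frac{\lambda g^2z_c^2}{\pi(1-z_c)^4}. \tag{9}
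$$

The exponents $3/2$ of the two lanes have added, and the mean cell length is now *finite*.

To compute the means, let $e_n=z\,\partial_zv_n$, whose generating function is $V(V-1)$. Since $sP'/P=1+\beta$, the sequence $nv_n$ has generating function $(1+\beta)V(V-1)$. Parseval's identity gives

$$
\nu=2\lambda\sum_nv_ne_n=2\lambda\mathcal D,\qquad\mu=\lambda\sum_nnv_n^2=\lambda(\mathcal D+\mathcal N). \tag{10}
$$

Thus $1-m_c=\nu/2\mu$ is the hole density of a long string of independent cells. It lies strictly between 0 and 1, because $2\le h\le2n$ and $h<2n$ with positive probability.

We now prove (i), keeping $s=1$ and $z=z_c$. The variables $Y_i=n_i-(\mu/\nu)h_i$ have mean zero. The constraints in (8) force their sum to equal $L-\mu H/\nu=\phi L+O(1)$. Call a cell *long* if its length exceeds $aL$, where $a=\phi/12$. By (9), $\Omega_\emptyset$ is exponentially small in $L$.

Configurations without a long cell have small weight too. Let $\tilde Y_i=\min(n_i,aL)-(\mu/\nu)h_i$. This variable is at most $aL$, has non-positive mean, and has second moment $O(\ln L)$. With $\kappa=6\ln L/(\phi L)$, Taylor's formula gives

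$$
{\rm E}\,e^{\kappa\tilde Y_i}\le1+\tfrac12\kappa^2e^{\kappa aL}\,{\rm E}\,\tilde Y_i^2=1+O(L^{-3/2}\ln^3L).
$$

By Markov's inequality, a sum of $k\le L$ such variables reaches $\phi L+O(1)$ with probability $O(L^{-6})$. These configurations therefore contribute $O(L^{-5}\ln L)$ to (8).

We count the remaining configurations with one long cell distinguished. Let $R_j$ be the event that $T_K=j$ for some index $K\ge0$. The resulting weight is

$$
\Omega_1=L\sum_h{\rm E}\big[\,q(L-S_K,h)\,;\ R_{H-h},\ L-S_K>aL\,\big].
$$

The $h_i$ take both values 2 and 3, so the renewal theorem [15] gives ${\rm Prob}(R_j)\to1/\nu$. For fixed $h$, the strong law of large numbers gives $S_K/L\to1-\phi$ on $R_{H-h}$. The bound in (9) permits dominated convergence, and so

$$
\Omega_1\sim\frac{c}{\nu\phi^3L^2}. \tag{11}
$$

The same convergence identifies the law under $\Omega_1$, up to an error that vanishes in total variation. The distinguished cell contains $h$ holes with probability $c_h/c$. The other cells are independent samples of $q$, conditioned only on $R_{H-h}$.

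This conditioning has probability bounded away from zero, and $\mu$ is finite. Hence all the other cells have length $o(L)$, and $\max_{k\le K}|S_k-(\mu/\nu)T_k|=o(L)$. In particular, the long cell is unique with probability tending to one, so the overcounting in $\Omega_1$ is negligible. Since (11) dominates the other contributions, this law describes the steady state. The long cell fills a fraction $\phi$ of the ladder, and the rest has uniform coarse-grained density $m_c$.

Within the long cell, of length $n$, each lane has a number $k$ of holes that is bounded in probability. Their spacings are independent samples of $p$, conditioned to sum to $n$. The probability that one spacing is $n-j$ and the others sum to a fixed $j$ is, for large $n$,

$$
\frac{k\,p(n-j)\,p^{*(k-1)}(j)}{p^{*k}(n)}\to p^{*(k-1)}(j).
$$

These limits sum to one over $j$. All the holes therefore lie within $O(1)$ of the ends of the cell, and $l=n-O(1)$ in probability. The density profile tends to a step between 1 and $m_c$, which gives (4).

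Given the holes, the charges of a cluster of length $n$ have law $f/Z_n$. By $\gamma DE=D+E$, the mean exchange rate on each of its bonds is

$$
J_n=\frac{Z_{n-1}}{Z_n}=\frac\gamma4\,\frac{p(n)}{p(n+1)}=\frac\gamma4\Big(1+\frac3{2n}+O(n^{-2})\Big),
$$

which gives the stated current.

For the fluctuations, note that $l-\phi L=-\sum_{i\le K}Y_i+O(1)$. Put $j=H-h$ and $k_0=\lfloor j/\nu-j^{3/4}\rfloor$. By (9), the truncated variance ${\rm E}[Y_i^2;|Y_i|\le w]\sim c\ln w$ is slowly varying. The sum of the first $k_0$ terms is therefore asymptotically normal, with variance $\tfrac c2k_0\ln k_0$ [15].

With probability tending to one, $j-T_{k_0}$ lies between $j^{3/4}$ and $2\nu j^{3/4}$. Given the first $k_0$ cells, the probability of $R_j$ then tends to $1/\nu$ uniformly, so the conditioning does not alter the normal limit. At most $\nu j^{3/4}$ terms remain. Since ${\rm E}|Y_i|^{3/2}<\infty$, the Marcinkiewicz–Zygmund law [15] makes a sum of $k$ terms $o(k^{2/3})$ almost surely, and the remainder is $o(\sqrt j)$. Thus $(l-\phi L)/\sqrt{L\ln L}$ is asymptotically normal, with mean zero and variance

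$$
\frac{c\,(1-\overline m)}{\nu}. \tag{12}
$$

This completes the proof of (i).

For (ii) we take $s<1$. The numbers $s^{n/2}v_n$ form the renewal sequence for the weights $zs^{n/2}p(n)$, whose total mass is $zP(\sqrt s)$. They decay exponentially if this mass is below one, and tend to a positive constant if it equals one. Hence a unique $z(s)<1/P(\sqrt s)$ normalizes (7), and the resulting law has exponential tails.

The ratio $\nu/\mu$ is continuous in $s$. As $s\to1$, $z(s)$ decreases to $z_c$ and the ratio tends to $2(1-m_c)$, by dominated convergence. Differentiating the normalization gives $d\ln z/d\ln s=-\mu/\nu$. Since $z(s)<1/(p(1)\sqrt s)$, the ratio $\nu/\mu$ must come arbitrarily close to 2 as $s\to0$. For $\overline m<m_c$ we can therefore choose $s<1$ with $\nu/\mu=2(1-\overline m)$.

The support of $q$ contains $(1,2)$, $(2,2)$ and $(2,3)$, whose differences generate $\mathbb Z^2$. The local limit theorem [15], applied to the term $k=\lfloor L/\mu\rfloor$ of (8), gives $\Omega\ge1/(CL)$. Again $\Omega_\emptyset$ is exponentially small. By Chernoff's bound, $L$ independent cells satisfy

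$$
\max_in_i\le C\ln L,\qquad\max_k|S_k-(\mu/\nu)T_k|\le L^{2/3},
$$

except with probability $O(L^{-3})$. The exceptions contribute $o(1/L)$ to (8), which proves (ii).

The same argument shows that the second lane is essential. Take a single ring, with the same reversal mechanism and with $\Phi$ rewarding each pair of adjacent holes. This merely rescales $p(1)$, so the mean spacing at $s=1$ remains infinite. Every density $\overline m<1$ is then reached with some $s<1$, and all clusters have length $O(\ln L)$.

It remains to prove (iii). From now on $z=z_c$ and $t=\sqrt{1-\epsilon}$. The Cauchy–Schwarz inequality gives $V(t)^2\le(1-t^2)^{-1}\sum v_n^2=\epsilon^{-2}$, that is,

$$
z\le\bar z=t\big(1+g\sqrt{1-t}\big)^2 .
$$

Decomposing at the first empty rung, we can write $\sum v_n^2=1/(1-G(z))$. Here $G$ is a series with non-negative coefficients that starts at $z^2$, and $G(z_c)=1-\epsilon$. It follows that

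$$
\mathcal D=\frac{zG'}{2(1-G)^2}\ge\frac{1-\epsilon}{\epsilon^2}.
$$

For the numerator, write $\mathcal N=\sum_ne_n\sum_k\beta_kv_{n+k}$, where $\beta_k$ are the Taylor coefficients of $\beta=gs\,[1/r-g/(1+gr)]$. The function $1/(1+gr)$ has non-negative coefficients, so $\beta_k\le gb_{k-1}$ with $b_j=4^{-j}\binom{2j}j$. The $b_j$ decrease, and $\sum_{i<j}b_i=2jb_j\le2\sqrt{j/\pi}$. Moreover, $v_n\le z$ for $n\ge1$ and $\sum_{n\ge1}v_n=z/(1-z)$.

The sum $\sum_kb_{k-1}v_{n+k}$ is largest when this mass sits on the earliest terms, so

$$
\sum_k\beta_kv_{n+k}\le\frac{2gz}{\sqrt{\pi(1-z)}} .
$$

Since $\sum e_n=z/(1-z)^2$, we obtain, whenever $\bar z<1$,

$$
\frac{m_c}{1-m_c}\le\frac{2g}{\sqrt\pi}\,\frac{\epsilon^2\big(1+g\sqrt{1-t}\big)^4}{(1-\bar z)^{5/2}} . \tag{13}
$$

For $\gamma=0.1$ and $\epsilon=1/2$ we have $g=1/19$ and $\bar z<3/4$. The right side of (13) is then below $0.535$, so $m_c<0.35$.

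In general, let $\xi=g/\sqrt\epsilon$. The bound $m_c\le15\xi$ is trivial unless $\xi\le1/15$. In that case $\epsilon/2\le1-t\le\epsilon$ gives $1-\bar z\ge\frac\epsilon2(1-2\sqrt2\,\xi-\xi^2)$, and (13) is at most

$$
\frac{2^{7/2}}{\sqrt\pi}\,\frac{\xi\,(1+\xi)^4}{(1-2\sqrt2\,\xi-\xi^2)^{5/2}}<15\xi .
$$

Finally, let $\epsilon\to0$, so that $\delta=1-z\to0$. From (2),

$$
\frac1V=\frac{\delta+2gr+(g^2+z)r^2}{(1+gr)^2}.
$$

On the unit circle $|\arg r|\le\pi/4$, so the three terms of the numerator lie in one quadrant. Thus $|V|$ is comparable to $1/(\delta+|\theta|^{1/2})$, and $|V|^2\simeq1/(4g^2|\theta|)$ for $\delta^2\ll|\theta|\ll1$. The normalization becomes

$$
\frac1\epsilon\sim\frac{\ln(1/\delta)}{2\pi g^2}.
$$

Now substitute $\theta=\delta^2\omega$ in (3), and put $U=1+2g\sqrt{-i\omega}$. Dominated convergence gives

$$
\delta\,\mathcal D\to\int_{-\infty}^{\infty}\frac{d\omega}{2\pi\,|U|^2U},\qquad\delta^2\mathcal N\to\int_{-\infty}^{\infty}\frac{g\,d\omega}{2\pi\,|U|^2U\sqrt{-i\omega}} .
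$$

Both integrands have positive real part, so both limits are positive. Hence $1-m_c$ is of order $\delta$, and (iii) follows. ∎

In summary, two driven three-state chains, neither of which can order alone, phase separate as $L\to\infty$ under an arbitrarily weak local coupling. The ordered state has the features reported in [5]: one compact cluster, a gas of "travellers", the current $\gamma/4$ in the cluster, and Gaussian size fluctuations, here of order $\sqrt{L\ln L}$. The single chain is indeed a singular limit, with $1-m_c$ vanishing faster than any power of the coupling.

The result also agrees with the criterion of [6], if size is counted in particles. A block of $n$ full rungs holds $2n$ particles, so our $J_n$ corresponds to $b=3$. The KSZ ladder, whose lanes exchange charges inside the cluster, has $b\simeq1.6$ in the same units [7]. This suggests, but does not prove, that a charge-conserving ladder could order if such exchanges were suppressed.

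\* \* \*

[1] S. Katz, J. L. Lebowitz and H. Spohn, *J. Stat. Phys.* **34** (1984) 497; B. Schmittmann and R. K. P. Zia, in *Phase Transitions and Critical Phenomena*, Vol. 17 (Academic Press, 1995).

[2] R. Lahiri and S. Ramaswamy, *Phys. Rev. Lett.* **79** (1997) 1150; M. R. Evans, Y. Kafri, H. M. Koduvely and D. Mukamel, *Phys. Rev. Lett.* **80** (1998) 425.

[3] P. F. Arndt, T. Heinzel and V. Rittenberg, *J. Phys. A* **31** (1998) L45; *J. Stat. Phys.* **97** (1999) 1.

[4] N. Rajewsky, T. Sasamoto and E. R. Speer, *Physica A* **279** (2000) 123; C. Godrèche and S. Sandow, unpublished, as reported in [5].

[5] G. Korniss, B. Schmittmann and R. K. P. Zia, *Europhys. Lett.* **45** (1999) 431.

[6] Y. Kafri, E. Levine, D. Mukamel, G. M. Schütz and J. Török, *Phys. Rev. Lett.* **89** (2002) 035702.

[7] I. T. Georgiev, B. Schmittmann and R. K. P. Zia, *Anomalous nucleation far from equilibrium*, cond-mat/0502209.

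[8] Y. Kafri, E. Levine, D. Mukamel, G. M. Schütz and R. D. Willmann, *Phys. Rev. E* **68** (2003) 035101.

[9] M. R. Evans, E. Levine, P. K. Mohanty and D. Mukamel, *Modelling one-dimensional driven diffusive systems by the zero-range process*, cond-mat/0405049.

[10] M. R. Evans, Y. Kafri, E. Levine and D. Mukamel, *Phase transition in a non-conserving driven diffusive system*, cond-mat/0204522.

[11] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, *J. Phys. A* **26** (1993) 1493; B. Derrida, S. A. Janowsky, J. L. Lebowitz and E. R. Speer, *J. Stat. Phys.* **73** (1993) 813.

[12] B. Derrida, V. Hakim and J. Vannimenus, *J. Stat. Phys.* **66** (1992) 1189; K. S. Alexander and Q. Berger, *Local asymptotics for the first intersection of two independent renewals*, arXiv:1603.05531.

[13] S. Grosskinsky, G. M. Schütz and H. Spohn, *J. Stat. Phys.* **113** (2003) 389; I. Armendáriz and M. Loulakis, *Probab. Theory Relat. Fields* **145** (2009) 175.

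[14] P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), Ch. VI.

[15] W. Feller, *An Introduction to Probability Theory and Its Applications* (Wiley), Vol. I, Ch. XIII (renewal theorem) and Vol. II, Sect. XVII.5 (attraction to the normal law); R. Durrett, *Probability: Theory and Examples* (Cambridge University Press), Sect. 2.5 (Marcinkiewicz–Zygmund law); F. Spitzer, *Principles of Random Walk* (Springer), Sect. 7 (local limit theorem).
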